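# Automorphisms of Finite Order on Log del Pezzo Surfaces of Arbitrary Index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the actions of groups of prime order $p\ge5$ on all log del Pezzo surfaces $Y$ of Picard number $1$. Such an action lies in a torus unless $Y$ belongs to one of three explicit series. We deduce optimal bounds in terms of the Gorenstein index $\iota$. If $\operatorname{Aut}(Y)$ is finite, every prime dividing its order is at most $\iota+2$. For large $\iota$, the group $\operatorname{Aut}(Y)$ has at most $(\iota+1)^2/2+2$ connected components.

## Introduction

All varieties are defined over $\mathbf C$. Zhang [Z2] studied the actions of $\mathbf Z/(p)$, $p\ge5$, on Gorenstein del Pezzo surfaces of Picard number 1. He found that if one such prime occurs, then all of them do.

The Gorenstein case is now well understood. The groups $\operatorname{Aut}^0$ were computed by Cheltsov–Prokhorov [CP] and Martin–Stadlmayr [MS], and the infinite groups $\operatorname{Aut}$ by Virin [Vi]. In higher index, the surfaces themselves are studied in [KMc], [La] and [PP], and those with a torus action in [HHHS]. Belousov [B2] treated actions of simple groups. Moraga [Mo] showed that a sufficiently large cyclic group acting on a surface of Fano type gives a torus action on a log crepant model.

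Here we remove the Gorenstein hypothesis from Zhang's classification, keeping the whole range $p\ge5$ and working up to isomorphism. New actions appear, and we determine all of them.

A *log del Pezzo surface* is a normal projective surface $Y$ with quotient singularities and $-K_Y$ ample. Its *index* $\iota$ is the least positive integer for which $\iota K_Y$ is Cartier. Let $X\to Y$ be the minimal resolution, and let $\operatorname{Aut}_*(Y)$ be the subgroup of $\operatorname{Aut}(Y)=\operatorname{Aut}(X)$ acting trivially on $\operatorname{Pic}X$. Put
$$m(Y)=[\operatorname{Aut}_*(Y):\operatorname{Aut}^0(Y)],\qquad \pi_0(Y)=\operatorname{Aut}(Y)/\operatorname{Aut}^0(Y).$$
In the three theorems below, $Y$ is any log del Pezzo surface of Picard number 1.

**Theorem A.**

(1) *The group $\operatorname{Aut}_*(Y)/\operatorname{Aut}^0(Y)$ is cyclic, and it is trivial if $\operatorname{Aut}(Y)$ contains $\mathbf G_m$. The index of $\operatorname{Aut}_*(Y)$ in $\operatorname{Aut}(Y)$ has the form $2^a3^b$ and is bounded by an absolute constant.*

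(2) *Let $m\ge5$ be an integer. Then $m(Y)=m$ if and only if $Y$ is a surface of Examples 1.1–1.3 with parameter $m$.*

**Theorem B.** *Let $p\ge5$ be prime.*

(1) *If $\operatorname{Aut}(Y)$ contains $\mathbf G_m$, every subgroup of order $p$ lies in a torus. Otherwise such a subgroup exists if and only if $Y$ is a surface of Examples 1.1–1.3 with $p\mid m$. It is then conjugate to $\mu_p\subset\mu_m$.*

(2) *If $Y$ is not toric, there is at most one conjugacy class of subgroups of order $p$. If $Y$ is toric, the number of classes is*
$$p+1,\qquad \frac{p+3}2,\qquad \frac{p+1+2f}3,\qquad \frac{p+7+2f}6,$$
*according as its fan has $1$, $2$, $3$ or $6$ automorphisms. Here $f=2$ if $p\equiv1\pmod 3$, and $f=0$ otherwise.*

(3) *Every automorphism of order $p$ descends along every birational morphism from $X$ to $\mathbf P^2$ or to a Hirzebruch surface.*

**Theorem C.** *Let $\iota$ be the index of $Y$.*

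(1) *We have $m(Y)\le(\iota+1)^2/2+2$. For all sufficiently large $\iota$, also $|\pi_0(Y)|\le(\iota+1)^2/2+2$.*

(2) *The largest divisor of $|\pi_0(Y)|$ prime to $6$ is at most $(\iota+1)^2/4+4$. It equals $1$ if $\iota\le2$.*

(3) *If $\operatorname{Aut}(Y)$ is finite, every prime $p$ dividing its order satisfies $p\le\iota+2$.*

*The bounds in* (1) *and* (2) *are attained for every $\iota\ge5$ with $\iota\equiv1\pmod4$. The bound in* (3) *is attained for every prime $p\ge5$.*

**Remark D.**

(1) For $\iota=1$, Theorem C (3) is Zhang's result that a finite $\operatorname{Aut}(Y)$ has order $2^a3^b$. His "one prime implies all primes" remains true in index 2 and fails in index 3.

(2) Two statements of [Z2] need adjustment. For the types $A_3+2A_1$ and $3A_2$, some of the $p+1$ subgroups listed there are conjugate. Also, the surface of type $A_7$ has $\operatorname{Aut}^0=\mathbf G_a$ by [CP], so its automorphism group is infinite.

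(3) Theorem C needs both hypotheses on $Y$. The double plane branched over the Klein quartic has a finite automorphism group of order divisible by 7. The cone over an elliptic normal curve of degree $p$ is Gorenstein and log canonical, and its component group contains $(\mathbf Z/(p))^2$.

(4) We do not classify the surfaces with $2\le m(Y)\le4$, or the quotients $\operatorname{Aut}(Y)/\operatorname{Aut}_*(Y)$. So we do not obtain a list of all actions of order 2 or 3.

(5) The use of a curve of least anticanonical degree goes back to Miyanishi–Tsunoda, and we follow [Z1] and [GZ]. The contractions in the proof of Theorem 2.1 are the "swaps" of [PP]. The coordinate change in Lemma 2.7 (2) is a cluster mutation [GHK]. Blowing up points with finite isotropy to produce cyclic groups appears in [CL] and [Vi]. We do not claim that the underlying surfaces of Section 1 are new.

## Section 1. Examples

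We write $[b_1,\dots,b_r]$ for a chain of smooth rational curves with self-intersections $-b_j$, and call the $b_j$ its *weights*. Its *determinant* is that of the negative of its intersection matrix. Curves and their strict transforms are denoted by the same letter. We use the following standard facts ([Ar], [KM, Ch. 4]).

* The minimal resolution graphs of quotient singularities are the chains, and the forks whose three twigs have determinants $d_i$ with $\sum1/d_i>1$, all weights being at least 2. Such a configuration on a smooth projective surface can be contracted projectively.
* On any resolution the exceptional divisor is a forest with simple normal crossings. Hence an exceptional $(-1)$-curve meets at most two other exceptional curves.
* At a non-branching exceptional curve the log discrepancies satisfy $\alpha_{j-1}+\alpha_{j+1}=b_j\alpha_j$, where a missing neighbour counts as 1. The index is their least common denominator.

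Consider a fork with two twigs $[2]$. Delete these twigs, lower the central weight by 1, and let $N$ be the determinant of the resulting chain. Adjunction gives log discrepancy $1/N$ at the centre and $(N+1)/2N$ at the two short twigs. Thus
$$N\mid\iota,\qquad\text{and}\qquad 2N\mid\iota\ \text{ if $N$ is even.}\tag{1}$$

The *$k$-fold blow-up along a curve $L$* at a point $c\in L$ is defined as follows. Blow up $c$, and then, $k-1$ times, the point where $L$ meets the newest exceptional curve. This produces a $(-1)$-curve meeting $L$, followed by $k-1$ curves of weight 2.

Let $v_1,v_2,v_3\in\mathbf Z^2$ be primitive vectors that positively span the plane. Let $Z$ be the corresponding toric surface, $L_i$ its boundary curves, $L_i^\circ$ their open orbits, and $\widetilde Z$ its minimal resolution. Put $n_i=|\det(v_j,v_l)|$ for $\{i,j,l\}=\{1,2,3\}$. Then
$$\sum n_iv_i=0,\qquad L_i\cdot L_j=\frac{n_in_j}{n_1n_2n_3}\quad\text{for all } i,j .$$
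Resolving a singular point of order $n$ on $L_i$ lowers $L_i^2$ by a number $\theta$ with $\max(1/n,1/b)\le\theta<1$. Here $b$ is the weight of the exceptional curve meeting $L_i$.

In Examples 1.1 and 1.2 we assume
$$n_1,n_2\ge2,\qquad m:=n_3\ge5 .$$
The subgroup of the torus fixing $L_1$ and $L_2$ pointwise is $\mu_m$. Choose $k_1,k_2\ge1$. On $\widetilde Z$, perform the $k_i$-fold blow-up along $L_i$ at a point $c_i\in L_i^\circ$, for $i=1,2$. Call the result $\widetilde X$ and the last exceptional curves $E_1,E_2$. The group $\mu_m$ acts on $\widetilde X$.

**Example 1.1.** Assume
$$2n_1\le k_1n_2m,\qquad 2n_2\le k_2n_1m .\tag{2}$$
Let $Y$ be obtained by contracting all toric boundary curves except $L_3$, and all curves over $c_1,c_2$ except $E_1,E_2$.

To see that this is possible, note that on $\widetilde X$
$$L_2^2=\frac{n_2}{n_1m}-\theta-\theta'-k_2<-\frac{k_2}2 .$$
If $L_2^2=-1$, then $k_2=1$ and $\theta+\theta'=n_2/(n_1m)\le1/2$. So both neighbours of $L_2$ in the boundary have weight at least 3, and $n_2>n_1$. The same holds with the indices exchanged.

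Therefore, after contracting at most one of $L_1,L_2$, all weights are at least 2. In particular $\widetilde X$ is either $X$ or the blow-up of $X$ at a node of the exceptional divisor.

Let $\alpha_i$ be the log discrepancy of $L_i$ over $Y$. On the corresponding blow-up of $Z$ we have $-K\sim L_1+L_2+L_3$. Hence $-K_Y\sim L_3$, and this divisor pulls back to $\alpha_1L_1+\alpha_2L_2+L_3$. Intersecting with the $L_i$ gives
$$\frac{n_1\alpha_1+n_2\alpha_2+m}{m}=k_1n_2\alpha_1=k_2n_1\alpha_2,\qquad K_Y^2=\frac{n_1\alpha_1+n_2\alpha_2+m}{n_1n_2}.\tag{3}$$

**Claim 1.1.1.** *If $L_3^2\ge0$ on $\widetilde Z$, then $\mathbf G_a$ acts non-trivially on $Y$, and no negative curve of $\widetilde X$ meets the open torus.*

Indeed, the ray $v_3$ then has a Demazure root. It gives an action $(x,y)\mapsto(x,y+t)$, for a suitable basis $x,y$ of characters with $x$ orthogonal to $v_3$. This action preserves the other boundary curves. It fixes two points, hence all points, of $L_1$ and of $L_2$, so it lifts to $\widetilde X$.

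Negative curves are invariant. The invariant curves meeting the torus are the curves $x=\text{const}$. They miss $c_1,c_2$ and move in a family, so they are not negative.

**Example 1.2.** Put $k=2k_1-1$, and assume $n_2=2$ and $km>n_1$. Blow up in addition the $\mu_m$-fixed point of $E_1\setminus L_1$. Let $Y$ be obtained by contracting all toric boundary curves except $L_3$, and all curves over $c_1,c_2$ except the two $(-1)$-curves.

The curve $L_2$ is negative on $\widetilde Z$, so it now has weight at least 2. The curve $L_1$ is the centre of a fork with twigs $[2]$, $[2]$ and a twig through $L_2$ of determinant $d=k_2n_1m-2$. After contracting the twigs we have
$$\frac Nd=-L_1^2=\frac k2-\frac{n_1}{2m}-\frac{n_1}{md}.$$
Hence $N=k_2n_1j-k$, where $j=(km-n_1)/2$. The relation $\sum n_iv_i=0$ gives $n_1\equiv m\pmod 2$, so $j$ is a positive integer. Therefore
$$N\ge n_1j-k\ge n_1+2j-2-k=k(m-1)-2\ge m-3.\tag{4}$$
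In particular $N>0$, so $L_1$ has weight at least 2 and $Y$ has quotient singularities.

**Example 1.3.** Let $\mathbf G_m$ act along the fibres of a Hirzebruch surface, with fixed sections $S_+$ and $S_-$. Let $X_0$ be obtained by successive blow-ups of fixed points. Each fibre is a chain from $S_+$ to $S_-$. The multiplicity of a component equals the order of its generic isotropy group. It also equals the determinant of the chain strictly between that component and either section.

Assume that $S_+^2\le-2$ and that there are exactly three singular fibres. Two of them are $[2,1,2]$, and the third satisfies one of the following conditions:

(a) it has only one $(-1)$-curve $L$; we then put $L'=S_-$;

(b) it has exactly two $(-1)$-curves $L,L'$, with $L$ nearer to $S_+$, and $S_-^2\le-2$.

Assume that $L$ has multiplicity $m\ge5$. Perform a $k$-fold blow-up along $L$ at a non-fixed point, with $k\ge1$. The group $\mu_m$ still acts. Let $Y$ be obtained by contracting all curves of weight at least 2 among $S_\pm$ and the fibre components. (In case (a) one has $S_+^2+S_-^2=-3$, so $S_-$ is not contracted.) The contracted configurations are chains, or forks with two twigs $[2]$.

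We estimate $N$ for the fork with centre $S_+$. Let the third fibre be $[b_1,\dots,b_r]$, read from $S_+$. Attach to $S_+$, to these components and to $S_-$ the vectors
$$z_0=(0,1),\qquad z_1=(1,-S_+^2-1),\qquad z_{j+1}=b_jz_j-z_{j-1}.$$
Together with $(-1,0)$ they form the fan of a toric surface. It is obtained from $X_0$ by contracting the fibres $[2,1,2]$ so that $S_+^2$ and $S_-^2$ each rise by 1.

The vector of $L$ is $(m,a)$ with $a\ge1$. Running the recursion from $S_-$ shows that the vector of $L'$ is $(m_1,-a_1)$ with $m_1\ge0$ and $a_1\ge1$. The chain between $L$ and $L'$ has determinant $am_1+a_1m$. Raising the weight of $L$ by $k$ therefore gives
$$N=-a_1+ka(am_1+a_1m)\ge m-1.\tag{5}$$

In all three examples, counting the contracted curves gives $\rho(Y)=1$. The smooth locus of $Y$ contains an open set $\mathbf G_m\times(\text{curve})$. On a resolution where the projection to the curve is a morphism, the horizontal exceptional curves are at most two sections, and their log discrepancies are positive. So $K_Y$ is negative on the image of a general fibre. Hence $Y$ is a log del Pezzo surface, and $\mu_m\subset\operatorname{Aut}_*(Y)$. Lemma 2.4 will show that $m(Y)=m$ and that $\operatorname{Aut}(Y)$ contains no $\mathbf G_m$.

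The next two examples are cases of Example 1.1 with $k_1=k_2=1$.

**Example 1.4.** For odd $m\ge5$, take
$$v_1=\Bigl(-m,\tfrac{m-1}2\Bigr),\qquad v_2=\Bigl(m,-\tfrac{m+1}2\Bigr),\qquad v_3=(0,1).$$
All three $L_i$ are $(-1)$-curves on $\widetilde Z$. The only singular point of $Y$ has graph
$$\Bigl[2,\tfrac{m+1}2,\underbrace{2,\dots,2}_{m+1},\tfrac{m+1}2,2\Bigr].$$
The log discrepancy is $\frac{m-1}{2(m-2)}$ at the tips and $\frac1{m-2}$ elsewhere. So $\iota=m-2$.

All boundary curves are negative, so $\operatorname{Aut}^0(Y)$ preserves them and lies in the torus. By Lemma 2.4 it is trivial. Thus $\operatorname{Aut}(Y)$ is finite and has an element of order $\iota+2$.

**Example 1.5.** Let $u\ge3$ be odd. Take one of the following:

(a) $v_1=(-2u,\,u-1-u^2)$, $v_2=(2,-1)$, $v_3=(0,1)$, so that $(n_1,n_2,m)=(2,\,2u,\,2u^2+2)$;

(b) $Z=\mathbf P(2,u,u^2+4)$, so that $(n_1,n_2,m)=(2,\,u,\,u^2+4)$.

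In both cases (3) gives $\alpha_2=u/(2u-1)$. The tip next to $L_2$ has log discrepancy $(1+\alpha_2)/2$, whose denominator is $2u-1$. By the recursion along the chain, $\iota=2u-1$. So $m=(\iota+1)^2/2+2$ in (a). In (b), $m=(\iota+1)^2/4+4$, and this number is prime to 6.

## Section 2. Proofs of Theorems

From now on $Y$ is a log del Pezzo surface of Picard number 1, $D\subset X$ is the exceptional divisor, and $H$ is the pull-back of $-K_Y$. A curve $C\not\subset D$ satisfies $-K_X\cdot C\ge H\cdot C>0$. So every negative curve outside $D$ is a $(-1)$-curve.

Let $G$ be a cyclic group of order at least 5. A *$G$-surface* will mean a smooth projective rational surface with a faithful $G$-action that is trivial on the Picard group. Its negative curves are $G$-stable, so every blow-down is again a $G$-surface. Its fixed locus is smooth.

A *chart* is a non-empty $G$-stable open set with a faithful $\mathbf G_m$-action through which $G$ acts. After shrinking, a chart has the form $\mathbf G_m\times(\text{curve})$. The main theorems rest on the following two results.

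**Theorem 2.1.** *If $G\subset\operatorname{Aut}_*(Y)$, then the smooth locus of $Y$ contains a chart.*

**Theorem 2.2.** *If moreover $\operatorname{Aut}(Y)$ contains no $\mathbf G_m$, then $Y$ is a surface of Examples 1.1–1.3.*

We begin with four lemmas.

**Lemma 2.3.** *The index $[\operatorname{Aut}(Y):\operatorname{Aut}_*(Y)]$ divides $c_0=4!\cdot6^4$. If $Y$ is toric, then $\operatorname{Aut}_*(Y)$ is connected. Otherwise $\operatorname{Aut}_*(Y)=U\rtimes M$, where $U$ is unipotent and $M$ is $\mathbf G_m$ or finite cyclic, and every finite subgroup is conjugate into $M$.*

*Proof.* The components of $D$ and $K_X$ span $\operatorname{Pic}X\otimes\mathbf Q$. So $\operatorname{Aut}_*(Y)$ is the kernel of the action on the graph of $D$. By [B1, Theorem 1.1], $Y$ has at most four singular points. This gives the first assertion.

If $\rho(X)\le2$, then $Y$ is $\mathbf P^2$ or $\mathbf P(1,1,n)$, and $\operatorname{Aut}(Y)$ is connected. Otherwise there is a birational morphism $X\to\mathbf F_n$ with $n\ge1$. The group $\operatorname{Aut}_*(Y)$ descends and preserves a fibre, so it lies in a connected solvable subgroup of $\operatorname{Aut}(\mathbf F_n)$. Hence it has the form $U\rtimes M$, where $M$ lies in a maximal torus $T$, and its finite subgroups are conjugate into $M$.

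Suppose that $M$ lies in no one-dimensional subtorus. Then on any smooth $T$-toric surface the $M$-fixed points are $T$-fixed. So $T$ lifts through all the blow-ups, $Y$ is toric, and $M=T$. ∎

**Lemma 2.4.** *In Examples 1.1–1.3, $\operatorname{Aut}(Y)$ contains no $\mathbf G_m$, and $m(Y)=m$.*

*Proof.* Let $h\in\operatorname{Aut}_*(Y)$ have finite order. It acts on the resolution constructed in the example and preserves every negative curve there.

Consider the pair of curves $(L_1,L_2)$, or $(S_+,L)$ in Example 1.3. Each of the two meets other negative curves in three points, so $h$ fixes it pointwise. They are joined by a chain $[b_1,\dots,b_r]$ of determinant $m$.

Let $\zeta$ be the normal eigenvalue of $h$ along the first curve. It has the same order as $h$. The tangent eigenvalue at the initial point of the $j$-th curve after it is $\zeta^{d_j}$, where $d_0=0$, $d_1=1$ and $d_{j+1}=b_jd_j-d_{j-1}$. Since $d_{r+1}=m$ and the second curve is pointwise fixed, $\zeta^m=1$.

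So $h^m=1$. The lemma follows from Lemma 2.3 and the inclusion $\mu_m\subset\operatorname{Aut}_*(Y)$. ∎

**Lemma 2.5.** *Let $S$ be a $G$-surface with a $\mathbf P^1$-fibration, with fibre $F$. Let $R=\sum R_i$ be a simple normal crossing forest of negative smooth rational curves. If $R\cdot F>0$ and $R_i\cdot F\le2$ for all $i$, then $S\setminus R$ contains a chart.*

*Proof.* Suppose that some $h\in G$ of order at least 3 acts trivially on the base. Its two fixed points on the generic fibre have different multipliers, so they are rational. Thus $h$ acts by $y\mapsto\zeta y$ in a fibre coordinate $y$. All other orbits have at least three points. Hence every horizontal $R_i$ is one of the sections $y=0,\infty$. If $h$ generates $G$, this gives a chart.

We may therefore assume that a generator $g$ acts non-trivially on the base, with fixed points $x=0,\infty$. All singular fibres, vertical components of $R$ and nodes of $R$ lie over these two points. We work over $\mathbf G_m=\{x\ne0,\infty\}$.

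*Suppose that all horizontal $R_i$ are sections.* They are disjoint. If there is only one, its complement is an affine line bundle, which has a $G$-stable section by averaging; we add this section. Choose $y$ so that two of the sections are $y=0,\infty$. Then $g^*y=cx^jy$, and $j=0$ because $g$ has finite order.

If there is no third section, then $G$ lies in the torus with coordinates $x,y$. Being cyclic, it lies in a one-dimensional subtorus. If there is a third section, we may take it to be $y=1$. Then $c=1$, and all the sections are constant because they are disjoint. Scaling $x$ gives a chart.

*Suppose that $R_1\cdot F=2$.* By the first paragraph, $g$ has order at least 3 on the base. So every bisection $R_i$ is branched exactly over $0$ and $\infty$. After the base change $x=t^2$, the curve $R$ becomes a union of disjoint sections. Choose $y$ so that $R_1$ becomes $\{y=0,\infty\}$.

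The covering involution is $\tau(t,y)=(-t,ct^j/y)$, and $\tau^2=1$ forces $j$ to be even. After rescaling $y$ we have $\tau(t,y)=(-t,1/y)$. Any other section of our union is a monomial in $t$, and it equals or is disjoint from its image under $\tau$. So it is constant.

One of the two lifts of $g$ preserves $y=0$. It has finite order and commutes with $\tau$, so it is $(t,y)\mapsto(\xi t,\pm y)$. If the sign is $+$, scaling $t$ descends and gives a chart.

If the sign is $-$, then $g$ exchanges the closures $M_\pm\subset S$ of the images of $y=\pm1$. So $M_+-M_-$ is the divisor of a function $\varphi$, and $\varphi\cdot g^*\varphi$ is constant. But $\varphi=ct^j(y-1)/(y+1)$, and $j$ is odd by $\tau$-invariance. Then $\varphi\cdot g^*\varphi$ is a non-zero constant times $t^{2j}$, a contradiction. ∎

**Lemma 2.6.** *If $\rho(X)\ge3$, then one of the following holds.*

(i) *There is a $\mathbf P^1$-fibration on $X$ whose fibre has intersection number at most 2 with every irreducible component of $D$.*

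(ii) *There is a $(-1)$-curve $C$ such that $C+D$ is a simple normal crossing forest. Moreover, either $C\cdot D\le2$, or $H\cdot C$ is minimal among the curves outside $D$.*

*Proof.* Choose a curve $C\not\subset D$ with $H\cdot C$ minimal.

*Suppose that $|K_X+C+D|=\emptyset$.* Since $X$ is rational, every connected subcurve of $C+D$ has arithmetic genus 0. So $C$ is smooth rational and $C+D$ is a simple normal crossing forest.

If $C^2=-1$ we have (ii), and if $C^2=0$ we have (i). If $C^2=1$, then $|C|$ defines a birational morphism to $\mathbf P^2$. So some member of $|C|$ contains a $(-1)$-curve, and we replace $C$ by that curve.

If $C^2\ge2$, some member of $|C|$ is singular at a point outside $D$. By minimality it has only one component $C_1$ outside $D$, with multiplicity 1. Then $C_1$ is singular, so $|K_X+C_1|\ne\emptyset$. This is a contradiction.

*Suppose that $K_X+C+D\sim R\ge0$.* Then $H\cdot R=H\cdot C-H^2<H\cdot C$, so $R$ is supported on $D$. The divisor $D-R\sim-K_X-C$ is non-positive on every component of $D$, and hence is effective. Therefore $\Gamma=C+D-R$ is a reduced anticanonical divisor. The components of $R$ are $(-2)$-curves disjoint from $\Gamma$.

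Contract $(-1)$-curves contained in $\Gamma$ as long as possible, obtaining $(S,\Gamma_S)$. They map to singular points of $\Gamma_S\in|-K_S|$. Contract $R$ to Du Val points, and take a $K$-negative extremal contraction of the resulting surface. There are three cases.

* It is birational. The contracted curve is a $(-1)$-curve $E\not\subset\Gamma_S$ on $S$, and $E\cdot R\le1$ because $E+R$ is negative definite. As $E\cdot\Gamma_S=1$, the curve $E$ lifts to a $(-1)$-curve on $X$. It satisfies (ii), with $E\cdot D\le2$.
* It is a fibration. Then $F\cdot R=0$ and $F\cdot\Gamma=2$, so (i) holds.
* It maps to a point. Then $S$ is a weak del Pezzo surface. If $R=0$, any $\mathbf P^1$-fibration on $X$ satisfies (i). Otherwise take any $\mathbf P^1$-fibration on $S$. For a component $R_i$ of $R$, the Cauchy–Schwarz inequality in $K_S^\perp$ gives $(F\cdot R_i)^2\le8/K_S^2<9$. Since $F\cdot\Gamma=2$, (i) holds. ∎

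*Proof of Theorem 2.1.* We use induction on $\rho(X)$. If $\rho(X)\le2$, then $G$ lies in a torus, hence in a $\mathbf G_m$. In case (i) of Lemma 2.6 we apply Lemma 2.5 to $D$, which is not vertical because it has $\rho(X)-1$ components. So let $C$ be as in (ii).

Let $D_1,\dots,D_t$ be the components of $D$ meeting $C$, with weights $b_1\le\dots\le b_t$. The pull-back of the image of $C$ is $P=C+\sum\gamma_jD_j$, where all $\gamma_j\ge0$, and $\gamma_j\ge1/b_j$ for $j\le t$. From $P\cdot C>0$ and $-K_X\cdot P>0$ we get
$$\sum_{j\le t}\gamma_j>1>\sum_{j\le t}\gamma_j(b_j-2)\ge\sum_{j\le t}\Bigl(1-\frac2{b_j}\Bigr).$$
Hence $b_1=2$, and one of the following holds:

(a) $t\ge2$ and $b_2=2$;

(b) $t=3$ and $(b_1,b_2,b_3)=(2,3,b)$ with $3\le b\le5$;

(c) $t=1$, or $t=2$ and $b_2\ge3$.

In case (c), contract $C$. The image of $D-D_1$ still consists of graphs of quotient singularities, and $-K$ is still big. So the new surface is again the minimal resolution of a log del Pezzo surface of Picard number 1. Take the image of $D_1$ as the new $C$. Then $C+D$ remains a simple normal crossing forest, and its complement is unchanged. We repeat this until (a) or (b) holds.

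In case (a), $D_1+2C+D_2$ is a fibre of a $\mathbf P^1$-fibration. Every other component of $D$ meets its support at most once. So Lemma 2.5 gives a chart outside $C+D$.

In case (b), $C$ has three $G$-fixed points and is pointwise fixed. If a contraction has been made, induction gives a chart outside the new $D$. After shrinking, $G$ acts freely on it, so it also misses $C$, and we are done.

It remains to treat (b) on the original surface, where $H\cdot C$ is minimal. Contract $C,D_1,D_2$ to obtain $S_1$. The image $\Gamma$ of $D_3$ is a cuspidal curve with $p_a(\Gamma)=1$ and $\Gamma^2=6-b>0$. The divisor $K+\Gamma$ is effective and orthogonal to $\Gamma$. Any curve on which it is negative is a $(-1)$-curve disjoint from $\Gamma$. Contract such curves until $K+\Gamma$ is nef, obtaining $S_2$. The Hodge index theorem gives $\Gamma\sim-K_{S_2}$.

The pull-back of $K_{S_1}+\Gamma$ is $K_X+2C+D_1+D_2+D_3$. Its $H$-degree is $2H\cdot C-H^2$. Each blow-up in $S_1\to S_2$ contributes at least $H\cdot C$ to this degree. So $S_1\to S_2$ is an isomorphism or the blow-up of a single $G$-fixed point $c$.

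The weak del Pezzo surface $S_2$ is a blow-up of $\mathbf P^2$ at $b+3$ smooth points, possibly infinitely near, of the cuspidal cubic $y^2z=x^3$. The stabilizer of the cubic is $\mathbf G_m$, acting by $[\lambda^2x:\lambda^3y:z]$, and it contains $G$. The only smooth point of the cubic fixed by $G$ is the flex. So $S_2$ is the $(b+3)$-fold blow-up along the cubic at the flex, and $\mathbf G_m$ acts on $S_2$.

If $c$ is absent or $\mathbf G_m$-fixed, then $\mathbf G_m$ acts on $X$, and $X\setminus D$ is a chart. Otherwise $c$ has finite isotropy of order at least 5. The weights of the action are $1,2,3$ on the coordinate lines, up to sign, and $j-3$ on the $j$-th exceptional curve. The action is free elsewhere. So $b=5$ and $c$ lies on the eighth exceptional curve.

The flex tangent and the eight exceptional curves then form a configuration $\widetilde E_8$ of $(-2)$-curves on $X$. This is impossible, since $D$ is negative definite. ∎

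We now assume the hypotheses of Theorem 2.2.

**Lemma 2.7.** *Suppose that the smooth locus of $Y$ contains an open set $T\cong\mathbf G_m^2$ on which $G$ acts by translations. Then either $Y$ is a surface of Example 1.1 or 1.2, or $T$ can be chosen with the following property:*

$(*)$ *The complement $Y\setminus T$ has three prime divisors $w_1,w_2,w_3$, whose valuations restrict on characters to positive multiples of primitive vectors $v_1,v_2,v_3$. The valuations $w_2,w_3$ are $T$-invariant, $n_2,n_3\ge2$, and $G$ lies in the one-parameter subgroup $v_1$.*

*Proof.* The class group of $Y$ has rank 1, so $Y\setminus T$ has exactly three prime divisors $w_i$. No non-trivial character is regular on $Y$, so their vectors positively span the plane. Let $v_i$ and $Z$ be the corresponding primitive vectors and toric surface.

Either $w_i=L_i$, and we call $w_i$ *toric*, or $w_i$ has as centre a point $c_i\in L_i^\circ$. In the latter case $G$ fixes $c_i$, so it fixes $L_i$ pointwise.

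Blow up the successive centres of the $w_i$ on $\widetilde Z$ until the $w_i$ appear. The resulting surface $\widetilde X$ maps to $Y$ by a morphism, since the inverse map contracts no curve. The exceptional divisor has no cycle, so some $w_i$ is toric. Not all are toric, because $Y$ is not.

Call a non-toric $w_i$ *simple* if it is the last curve of a $k_i$-fold blow-up along $L_i$. Choose $T$ so that the number of blow-ups in $\widetilde X\to\widetilde Z$ is minimal and, subject to this, $n_1+n_2+n_3$ is minimal. The next two statements hold for every ordering of the indices.

(1) *If $w_1$ is not toric, then $n_2\ge2$.*

Otherwise $Z\setminus L_2=\mathbf A^2$, with $L_1=\{x=0\}$, $L_3=\{y=0\}$ and $c_1=(0,1)$. The group $G$ scales only $x$. So $L_3$ is not pointwise fixed, and $w_3$ is toric. Hence $T'=\{x\ne0,\ y\ne1\}$ also lies in the smooth locus of $Y$.

Translation in $y$ extends to the weighted projective plane $Z$. So $T'$ is the open orbit of another toric structure on $Z$, for which $c_1$ is a fixed point. Replacing $T$ by $T'$ lowers the number of blow-ups, a contradiction.

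(2) *If $w_2$ is simple, then $n_2\le n_2':=k_2n_1n_3-n_2$.*

Choose torus coordinates with $v_2=(0,1)$ and $c_2=\{x=1,\ y=0\}$. Put $y'=y/(x-1)^{k_2}$. The torus $T'=\{xy'\ne0\}$ is obtained from $T$ by replacing the curve $x=1$ with an open part of $w_2$. It lies in the smooth locus of $Y$, and $G$ acts on it by translations.

The removed curve is simple for $T'$, with the same $k_2$. Near $L_1^\circ$ and $L_3^\circ$ the function $x-1$ is a monomial times a unit, so the coordinate change is an isomorphism there. Thus the number of blow-ups is unchanged.

The vectors $(n_3,t_1),(0,1),(-n_1,t_3)$ become $(n_3,t_1),(0,-1),(-n_1,t_3+k_2n_1)$. This keeps $n_1,n_3$ and replaces $n_2$ by $n_2'$. So (2) follows from minimality.

If only one $w_i$ is non-toric, (1) gives $(*)$. Suppose that $w_1,w_2$ are non-toric. Then $n_1,n_2\ge2$, and $n_3\ge5$ because $G\subset\mu_{n_3}$. If both are simple, (2) shows that $Y$ is a surface of Example 1.1.

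If $w_i$ is not simple, then $L_i$ meets three other exceptional curves, so it is not a $(-1)$-curve. This cannot happen for both $i$, since we would get a minimal resolution graph with two branching vertices. So let $w_2$ be simple and $w_1$ not.

Two of the branches at $L_1$ are chains of determinants $n_2$ and $n_2'$. They satisfy $2\le n_2\le n_2'$ and $n_2+n_2'\ge10$. Contracting $(-1)$-curves within a branch does not change its determinant. Hence the fork has twig determinants $(2,n_2',2)$.

So $n_2=2$, and the twig over $c_1$ is a single $(-2)$-curve $E_1$. This is the last curve whose centre lay on $L_1$. Exactly one further blow-up is centred on $E_1$. Its exceptional curve still meets $E_1$, so it is $w_1$. Its centre is the $G$-fixed point of $E_1\setminus L_1$. Negative definiteness gives $N>0$, and so $(2k_1-1)n_3>n_1$. This is Example 1.2. ∎

*Proof of Theorem 2.2.* If a torus $T$ as in Lemma 2.7 exists, we may assume $(*)$, and we take $T$ with the action of $v_1$ as our chart. Otherwise we take any chart $\mathbf G_m\times(\text{curve})$ given by Theorem 2.1.

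*Step 1: the underlying $\mathbf G_m$-surface.* Let $\widetilde X\to X$ be the minimal resolution of the base points of the pencil of orbits. Let $\widetilde D$ be the exceptional divisor over $Y$.

Outside the chart there are just two horizontal curves, the sections $S_\pm$. They are pointwise fixed by $G$. Every blown-up point is a centre of $S_+$ or $S_-$, so $\widetilde X$ is a $G$-surface. The vertical components of $\widetilde D$ have weight at least 2.

Contract $\widetilde X$ to a Hirzebruch surface over the base. The images of $S_\pm$ are disjoint because they are pointwise fixed, so $\mathbf G_m$ acts there. Performing the blow-ups at $\mathbf G_m$-fixed points first, we get a morphism $\widetilde X\to X_0$. Here $\mathbf G_m$ acts on $X_0$, the fibres of $X_0$ are chains, and no fundamental point on $X_0$ is $\mathbf G_m$-fixed.

Call a vertical curve of $X_0$ *marked* if it contains a fundamental point. Marked curves exist, since $\mathbf G_m$ does not act on $Y$. Their multiplicities are divisible by $|G|$. Let $D_0$ consist of the unmarked curves of $X_0$ that belong to $\widetilde D$. It is negative definite.

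Let $\nu$ be the number of marked curves in $\widetilde D$. Let $\nu'$ be the number of curves contracted by $\widetilde X\to X_0$ that are not in $\widetilde D$. As $\#\widetilde D=\rho(\widetilde X)-1$, we have
$$\rho(X_0)-1\ge\#D_0=\rho(X_0)-1+\nu'-\nu.$$
Over every fundamental point there is a vertical $(-1)$-curve, so $\nu'\ge\nu$, and equality holds. Thus every marked curve lies in $\widetilde D$ and has exactly one fundamental point. Over that point there is exactly one curve not in $\widetilde D$.

Call a vertical curve of $X_0$ *free* if it is not in $D_0$. The free curves correspond bijectively to the vertical prime divisors of $Y$. Every fibre $F$ has a number $\sigma(F)\ge1$ of them. If $\varepsilon$ of the sections $S_\pm$ lie in $D_0$, then $\#D_0=\rho(X_0)-1$ gives
$$\sum_F(\sigma(F)-1)=\varepsilon-1.\tag{6}$$
Choose a marked curve $L$, of multiplicity $m\ge5$. By (6) we can name the sections so that $S_+$ and the chain between $S_+$ and $L$ lie in $D_0$. Let $\Theta$ be the connected component of $\widetilde D$ containing $S_+$ and $L$.

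*Step 2: $S_+$ is a branching vertex of $\Theta$, and $S_-\not\subset\Theta$.* Call a fibre *multiple* if all its free curves have multiplicity at least 2. Both ends of a multiple fibre lie in $D_0$.

Suppose that we are in case $(*)$. The valuations $w_2,w_3$ are $\mathbf G_m$-invariant, so they are unmarked free curves. They are the only free curves over $0$ and $\infty$, and their multiplicities are $n_3$ and $n_2$. So these two fibres are multiple. The curve $L$ corresponds to $w_1$ and lies in a third fibre. Hence $S_+$ is branching. Every fibre contains an unmarked free curve, namely $w_2$, $w_3$ or the closure of an orbit in $T$. Hence $S_-\not\subset\Theta$.

Suppose instead that no torus $T$ exists. Then there are at least three multiple fibres. Indeed, otherwise we could remove two fibres and choose, in each remaining fibre, the open orbit of a free curve of multiplicity 1. These orbits would form a $\mathbf G_m$-torsor over $\mathbf G_m$ inside the smooth locus of $Y$. Such a torsor is trivial, so it would be a torus $T$.

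Thus $S_+$ is branching. If $S_-\subset\Theta$, it is branching too. Then $\Theta$ would have no $(-1)$-curve and two branching vertices, which is impossible.

*Step 3: conclusion.* By Step 2, $\Theta$ has no $(-1)$-curve, so it is a fork with centre $S_+$. The twig containing $L$ has determinant greater than $m\ge5$. So the other two twigs are $[2]$.

If $\varepsilon=2$, the fibre of $L$ has a second free curve $L'$, and $L'$ is unmarked, because $S_-\not\subset\Theta$. By (6), in either case every other singular fibre has a single free curve. This is its only $(-1)$-curve, so it has multiplicity at least 2, and the fibre contributes a twig to $\Theta$. Hence there are exactly two other singular fibres. Each begins with a twig $[2]$ followed by its free curve, so it is $[2,1,2]$.

If $S_-\subset\widetilde D$, it meets two $(-2)$-curves of $\widetilde D$, and so $S_-^2\le-2$. Thus $\widetilde X=X$. Contracting $D_0$ gives a surface of Picard number 1 with quotient singularities and big $-K$, that is, a log del Pezzo surface. So $L$, and $L'$ if present, are $(-1)$-curves on $X_0$.

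They are not adjacent, since $m>1$. Hence $L$ has two neighbours in $D_0$. As $L$ lies in a twig, it meets no further component of $D$. So the curve over the fundamental point that meets $L$ is the unique one outside $D$. Therefore $X\to X_0$ is a $k$-fold blow-up along $L$, and $Y$ is a surface of Example 1.3. ∎

*Proof of Theorem A.* Part (1) is Lemma 2.3. If $m(Y)\ge5$, that lemma gives a cyclic subgroup $G\subset\operatorname{Aut}_*(Y)$ of order $m(Y)$, and $\operatorname{Aut}(Y)$ contains no $\mathbf G_m$. So (2) follows from Theorem 2.2 and Lemma 2.4. ∎

*Proof of Theorem B.* By Lemma 2.3, a subgroup of order $p$ lies in $\operatorname{Aut}_*(Y)$. This gives (3). Lemma 2.3 and Theorem A give (1) and the non-toric case of (2).

Let $Y$ be toric, with torus $T$. Every subgroup of order $p$ is conjugate into $T$. Two subgroups of $T$ that are conjugate in $\operatorname{Aut}(Y)$ are conjugate under the normalizer of $T$, by the conjugacy of maximal tori in a centralizer. So we must count the orbits on $\mathbf P^1(\mathbf F_p)$ of the automorphism group of the fan, which is a subgroup of $S_3$.

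An involution of the fan has eigenvalues $\pm1$ and fixes two points. An element of order 3 fixes $f$ points. Burnside's formula gives the stated numbers. ∎

*Proof of Theorem C.* Put $m=m(Y)$, and let $m'$ be its largest divisor prime to 6. By Theorem A, $m'$ is also the largest such divisor of $|\pi_0(Y)|$. We postpone the second assertion of (1). The other bounds are trivial if $m\le4$, so let $m\ge5$.

In Examples 1.2 and 1.3, formulas (1), (4) and (5) give $m\le N+3\le\iota+3$. If $m=\iota+3$, then $N=\iota$ is odd by (1), and $m$ is even. So every odd divisor of $m$ is at most $\iota+2$. The required bounds follow.

Now consider Example 1.1. The numbers $x_i=\iota\alpha_i$ are positive integers. Put $a=n_1x_1$ and $b=n_2x_2$; by symmetry we may assume $a\le b$. By (3) there is a positive integer $s$ such that
$$q:=k_1n_2x_1=k_2n_1x_2=\iota+s,\qquad a+b=ms,\qquad k_1k_2\,ab=q^2.\tag{7}$$
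Thus $2\le a\le q$. By (2), $b\le mq/2$. Hence
$$s\le q\Bigl(\frac12+\frac1m\Bigr)\le\frac{7q}{10},\qquad\text{so}\qquad s\le\frac{7\iota}3.\tag{8}$$
For $c\in\{2,4\}$ we therefore have $1\le s\le c^2+\iota^2$, which implies
$$\frac1s\Bigl(c+\frac{q^2}c\Bigr)\le c+\frac{(\iota+1)^2}c.\tag{9}$$

*The bound for $m$.* By (7), $ms\le a+q^2/a\le2+q^2/2$. Apply (9) with $c=2$.

*The bound for $m'$.* We claim that $m's\le4+q^2/4$. This is clear if $a\ge4$. Otherwise $a=n_1\in\{2,3\}$ and $x_1=1$. If $k_1k_2\ge2$, then $b\le q^2/4$, and the claim holds. If $k_1=k_2=1$, then $n_1\mid n_2$, so $n_1\mid m$ by the relation $\sum n_iv_i=0$. In that case $m's\le ms/a\le1+q^2/4$. Now apply (9) with $c=4$.

Suppose that $\iota\le2$ and $m'\ge5$. Then $s\le4$ and $5s\le4+(s+2)^2/4$, so $s=1$ and $q\le3$. By (7), $n_1=n_2=q$ and $m=2q\in\{4,6\}$. This is a contradiction, and (2) is proved.

*Finite groups.* Let $\operatorname{Aut}(Y)$ be finite. By Claim 1.1.1, $L_3$ is negative on $\widetilde Z$, so it is a $(-1)$-curve on $X$. By (3),
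$$\frac{mq}{\iota n_1n_2}=K_Y^2=H\cdot L_3\le1.$$
Let $e=\gcd(n_1,n_2)$. Then $e$ divides $m$ and $q$, and $n_1n_2/e$ divides $q$. So $m/e\le\iota$.

If $q=e$, then $a=b=e$ and $s=2e/m\le2$, so $e\le\iota+2$. If $q\ge2e$, then (8) gives $\iota\ge2e(\frac12-\frac1m)\ge e-2$. Every prime divisor of $m$ divides $e$ or $m/e$. This proves (3).

*The whole component group.* Suppose that $|\pi_0(Y)|>(\iota+1)^2/2+2$. By Lemma 2.3, $m>\iota^2/(2c_0)$. For large $\iota$ this exceeds $\iota+3$, so $Y$ is a surface of Example 1.1.

From $m\le2q^2/a$ and $q\le10\iota/3$ we get $n_1\le a<45c_0$. Also $n_2\le q$. So for large $\iota$ we have $m>n_1n_2$ and $m>2a$.

On $\widetilde Z$ the curves $L_1,L_2$ are then negative, and $L_3^2\ge0$. So $\widetilde X=X$, and by Claim 1.1.1 the only $(-1)$-curves on $X$ are $E_1$ and $E_2$. Every automorphism preserves the chain containing $L_1$ and $L_2$, since it lies over the only non-Gorenstein point.

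An automorphism exchanging $E_1$ and $E_2$ would exchange $L_1$ and $L_2$. This would give $n_1=n_2$ and $x_1=x_2$, and hence $m\le2a$. So every automorphism preserves $E_1$ and $E_2$, and therefore every component of $D$. Thus $|\pi_0(Y)|=m$, contradicting the bound for $m$. This completes (1).

Finally, Examples 1.5 (a), 1.5 (b) and 1.4 attain the bounds in (1), (2) and (3), respectively. ∎

## References

[Ar] M. Artin, Some numerical criteria for contractability of curves on algebraic surfaces, Amer. J. Math. **84** (1962), 485–496.

[B1] G. Belousov, The maximal number of singular points on log del Pezzo surfaces, J. Math. Sci. Univ. Tokyo **16** (2009), 231–238.

[B2] G. Belousov, Log del Pezzo surfaces with simple automorphism groups, arXiv:0912.4583.

[CL] F. Catanese and W. Liu, On topologically trivial automorphisms of compact Kähler manifolds and algebraic surfaces, arXiv:2012.11272.

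[CP] I. Cheltsov and Yu. Prokhorov, Del Pezzo surfaces with infinite automorphism groups, Algebr. Geom. **8** (2021), arXiv:2007.14202.

[GHK] M. Gross, P. Hacking and S. Keel, Birational geometry of cluster algebras, Algebr. Geom. **2** (2015), 137–175.

[GZ] R. V. Gurjar and D.-Q. Zhang, $\pi_1$ of smooth points of a log del Pezzo surface is finite: I, J. Math. Sci. Univ. Tokyo **1** (1994), 137–180.

[HHHS] D. Hättig, B. Hafner, J. Hausen and J. Springer, Del Pezzo surfaces of Picard number one admitting a torus action, arXiv:2207.14790.

[KMc] S. Keel and J. McKernan, Rational curves on quasi-projective surfaces, Mem. Amer. Math. Soc. **140** (1999), no. 669.

[KM] J. Kollár and S. Mori, Birational geometry of algebraic varieties, Cambridge Tracts in Mathematics **134** (1998).

[La] J. Lacini, On rank one log del Pezzo surfaces in characteristic different from two and three, Adv. Math. **442** (2024).

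[MS] G. Martin and C. Stadlmayr, Weak del Pezzo surfaces with global vector fields, Geom. Topol. **28** (2024).

[Mo] J. Moraga, Fano type surfaces with large cyclic automorphisms, arXiv:2001.03797.

[PP] K. Palka and T. Pełka, Classification of del Pezzo surfaces of rank one, I–II, arXiv:2412.21174; III, arXiv:2508.13609.

[Vi] N. Virin, Automorphisms of Du Val del Pezzo surfaces, arXiv:2312.08498.

[Z1] D.-Q. Zhang, Logarithmic del Pezzo surfaces of rank one with contractible boundaries, Osaka J. Math. **25** (1988), 461–497.

[Z2] D.-Q. Zhang, Automorphisms of finite order on Gorenstein del Pezzo surfaces, arXiv:math/0202131.
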